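\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\Unif}{\mathbf{Unif}}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
\newtheorem{schl}[thm]{Scholium}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Universal Spaces for Uniform Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
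\maketitle

\begin{abstract}
We show that the existence of a metric space of density $\aleph_1$ into which all others of that density embed uniformly is independent of ZFC. We prove that at any uncountable density such a universal space can be forced not to exist, which settles the problem of universal spaces in the classes $\Unif(\aleph_0,\kappa)$. We obtain Banach spaces as witnesses, and so the same conclusion for coarse embeddings and for abelian topological groups. Finally, we exhibit a model in which the classical sufficient condition $2^{<\kappa} = \kappa$ is necessary at every uncountable $\kappa$, and fails at every successor of a regular cardinal.
\end{abstract}

\tableofcontents

\section*{Introduction}

Urysohn \cite{Urysohn} constructed a separable metric space containing an isometric copy of every other. Kat\v{e}tov \cite{Katetov} extended the construction to uncountable densities $\kappa$ satisfying $\kappa^{<\kappa} = \kappa$, and standard model theory weakens that hypothesis to $2^{<\kappa} = \kappa$. One might hope to dispense with cardinal arithmetic altogether by asking only that the embeddings preserve the uniform structure. This is the problem of whether the class $\Unif(\aleph_0,\kappa)$ of metrizable uniform spaces of weight at most $\kappa$ has a universal member, which is listed as open in \cite[Question 1.19]{Megrelishvili}.

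In the separable case the extra freedom makes a real difference: by Aharoni's theorem \cite{Aharoni}, even $c_0$ is universal. The obvious non-separable candidates are known to fail, since $C[0,\omega_1]$ embeds uniformly neither in any $c_0(\Gamma)$, by Pelant, Holick\'y and Kalenda \cite{PHK}, nor in $\ell_\infty$, by Kalton \cite{Kalton11}. The results we know of which exclude \textit{all} candidates concern more rigid kinds of embedding. Following the work of Kojman and Shelah on linear orders \cite{KS}, Shelah and Usvyatsov \cite{SU} treated isometric embeddings of Banach spaces. Brech and Koszmider \cite{BK} proved it consistent that no Banach space of density $\cfrak$ is universal for linear isomorphic embeddings; see also D\v{z}amonja \cite{Dzamonja}. A uniform embedding need respect neither exact distances nor linear combinations, so these results do not decide the problem.

In this article we show that ZFC does not decide it either. \textit{For every uncountable $\kappa$, once $\kappa^+$ Cohen reals have been added, no metric space of density $\kappa$ contains a uniform copy of every metric space of density $\aleph_1$.} The proof combines three existing ideas. Testing a candidate against a structure which is generic over it is Shelah's method for graphs and linear orders; see \cite{KS}. The interlacing tuples used by Kalton \cite{Kalton07,Kalton11} supply pairs of long vectors which are close together. Composing a coherent sequence of injections with a Cohen generic function is Todor\v{c}evi\'c's way of obtaining a Suslin tree \cite{Todorcevic}. We use such a composite to attach signs to the vectors, in such a way that a forcing condition leaves undecided whether two of them are very close or very far apart.

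\subsection*{Overview}

In Section \ref{sec:universal} we fix terminology, recall why universal spaces exist when $2^{<\kappa} = \kappa$ (Proposition \ref{prop:exist}), and replace a prospective universal space by a small family of binary relations (Lemma \ref{lem:relations}).

In Section \ref{sec:stairs} we associate a Banach space $X_c$ to each function $c$ with values in $\{-1,1\}$ on a suitable set. No forcing is involved at that stage.

In Section \ref{sec:generic} we take $c$ to be generic. Proposition \ref{prop:key} shows that no relation given independently of $c$ can tell the small distances of $X_c$ from the large ones, and our main result, Theorem \ref{thm:main}, follows.

In Section \ref{sec:independence} we deduce the independence statements for uniform spaces (Corollary \ref{crly:independent}) and for groups (Corollary \ref{crly:groups}). We then treat all cardinals in a single model (Theorem \ref{thm:Easton}), which also yields a non-linear strengthening of the theorem of Brech and Koszmider (Corollary \ref{crly:continuum}). Section \ref{sec:conclusion} records two further questions.

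We assume familiarity with product forcing at the level of \cite[Chapters VII and VIII]{Kunen}. Uniform spaces and topological groups are Hausdorff, Banach spaces are real, and consistency statements are relative to the consistency of ZFC.

\section{Universal spaces}
\label{sec:universal}

\subsection{Uniform and coarse embeddings}

The \textbf{uniform weight} of a uniform space is the least cardinality of a base of entourages. For infinite cardinals $\sigma \leq \kappa$, we write $\Unif(\sigma,\kappa)$ for the class of uniform spaces of uniform weight at most $\sigma$ and topological weight at most $\kappa$. Thus $\Unif(\aleph_0,\kappa)$ consists of the metric spaces of density at most $\kappa$, regarded as uniform spaces.

\begin{dfn}
A \textbf{uniform embedding} is a uniform isomorphism onto a subspace. A member of a class of uniform spaces is \textbf{universal} if every member of the class admits a uniform embedding into it.

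A map $f$ between metric spaces is a \textbf{coarse embedding} if there are non-decreasing functions $\rho_-,\rho_+ : [0,\infty) \to [0,\infty)$, with $\rho_-$ unbounded, such that for all $x$ and $y$,
\[\rho_-(d(x,y)) \leq d(f(x),f(y)) \leq \rho_+(d(x,y)).\]
\end{dfn}

\begin{xmpl}
\label{xmpl:graph}
A graph can be encoded as a metric space by placing adjacent vertices at distance $1$ and other distinct vertices at distance $2$. This transfers non-universality results from graphs to isometric embeddings. For our purposes it is useless, since all of these spaces are uniformly discrete. We shall need an encoding in which the ratio of the two distances is arbitrarily large, which the triangle inequality forbids for an arbitrary graph.
\end{xmpl}

\subsection{Recap on universal models}

The positive half of the independence result is classical. We derive it from the following facts about special and saturated models.

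\begin{thm}[{\cite[\S 5.1]{CK}}]
\label{thm:models}
Let $T$ be a complete theory with infinite models in a countable language.
\begin{enumerate}
\item If $\kappa$ is uncountable and $2^{<\kappa} = \kappa$, then $T$ has a model of cardinality $\kappa$ into which every model of cardinality at most $\kappa$ embeds elementarily.
\item $T$ has a model of cardinality $\cfrak$ into which every model of cardinality at most $\aleph_1$ embeds elementarily.
\end{enumerate}
\end{thm}

For topological groups, universality refers to isomorphisms onto topological subgroups. Universal abelian groups were studied by Shkarin \cite{Shkarin}, and we claim no originality for either part of the next result.

\begin{prop}
\label{prop:exist}
Suppose that $\kappa$ is uncountable and $2^{<\kappa} = \kappa$. Then $\Unif(\sigma,\kappa)$ has a universal member for each infinite $\sigma \leq \kappa$. So does the class of metrizable abelian groups of weight at most $\kappa$.
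\end{prop}
\begin{proof}
Truncating a metric does not change its uniformity, so we consider only metrics bounded by $1$. Let $W$ be the disjoint union of a set of representatives of the isometry classes of such spaces of cardinality at most $\kappa$, with distance $1$ between the pieces. View $W$ as a structure with a relation $D_q$ expressing $d(x,y) \leq q$ for each positive rational $q$, and let $M$ be the model of its theory given by Theorem \ref{thm:models}.1. Then $\inf\{q \mid D_q(x,y)\}$ defines a pseudometric on $M$, whose Hausdorff completion $U$ has density at most $\kappa$.

Given $X$ of density at most $\kappa$, a dense subset of $X$ of cardinality at most $\kappa$ has an isometric copy in $W$. That copy lies in an elementary substructure of cardinality at most $\kappa$, and hence embeds isometrically in $M$. The embedding extends to an isometric embedding of $X$ in $U$, so $U$ is universal in $\Unif(\aleph_0,\kappa)$. Any member of $\Unif(\sigma,\kappa)$ embeds uniformly in a product of $\sigma$ of its metrizable uniformly continuous images, each of density at most $\kappa$. Thus $U^\sigma$ is universal in $\Unif(\sigma,\kappa)$.

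For groups, use invariant metrics, take $W$ to be the direct sum of the representatives with the supremum metric, and add the group operations to the language. The same argument applies, with a dense subgroup in place of the dense subset.
\end{proof}

Using the second part of Theorem \ref{thm:models} instead, we obtain a statement with no hypothesis on cardinals.

\begin{schl}
\label{schl:upper}
Some metric space of density at most $\cfrak$ contains a uniform copy of every metric space of density at most $\aleph_1$.
\end{schl}

\subsection{Resolving relations}

We shall use very little of the information carried by an embedding. Write $B_X$ for the closed unit ball of a Banach space $X$.

\begin{dfn}
\label{dfn:resolve}
Let $n \geq 2$ be an integer. A relation $R \subseteq \kappa \times \kappa$ \textbf{resolves $X$ at scale $n$} if there is a function $g: nB_X \to \kappa$ such that for all $x,y \in nB_X$,
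\begin{align*}
\|x-y\| \leq 1 & \implies (g(x),g(y)) \in R,\\
\|x-y\| \geq n & \implies (g(x),g(y)) \notin R.
\end{align*}
We say that $R$ \textbf{resolves} $X$ if it does so at some scale.
\end{dfn}

\begin{lemma}
\label{lem:relations}
Let $U \in \Unif(\kappa,\kappa)$. There is a family of at most $\kappa$ relations on $\kappa$ such that every Banach space $X$ for which $B_X$ embeds uniformly in $U$ is resolved by a member of the family. If $U$ is a metric space, we may arrange that the same holds for every $X$ which embeds coarsely in $U$.
\end{lemma}
\begin{proof}
We may assume that $U$ is non-empty. Choose a dense subset $\{u_\gamma \mid \gamma < \kappa\}$ and a base of at most $\kappa$ symmetric entourages. For each $E$ in the base, let
\[R_E := \{(\gamma,\delta) \mid (u_\gamma,u_\delta) \in E^3\},\]
where powers denote relational composites. Suppose that $f: B_X \to U$ is a uniform embedding. Since $f^{-1}$ is uniformly continuous, we may choose $E$ so that $(f(x),f(y)) \in E^5$ implies $\|x-y\| < 1$. Since $f$ is uniformly continuous, we may then choose $n \geq 2$ so that $\|x-y\| \leq 1/n$ implies $(f(x),f(y)) \in E$. For $x \in nB_X$, pick $g(x) < \kappa$ with $(f(x/n),u_{g(x)}) \in E$. If $\|x-y\| \leq 1$ then $(g(x),g(y)) \in R_E$. If $(g(x),g(y)) \in R_E$ then $(f(x/n),f(y/n)) \in E^5$, whence $\|x-y\| < n$. So $R_E$ resolves $X$ at scale $n$.

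When $U$ is a metric space, add to the family the relations $R_k := \{(\gamma,\delta) \mid d(u_\gamma,u_\delta) \leq k\}$ for integers $k \geq 1$. Given a coarse embedding $f:X \to U$, choose $k \geq \rho_+(1) + 2$ and $n \geq 2$ with $\rho_-(n) > k+2$. Any $g$ satisfying $d(f(x),u_{g(x)}) \leq 1$ for all $x \in nB_X$ witnesses that $R_k$ resolves $X$ at scale $n$.
\end{proof}

\section{Signed staircases}
\label{sec:stairs}

Throughout this section, $\mu$ is an infinite regular cardinal and $\theta := \mu^+$. We call a set \textbf{small} if its cardinality is less than $\mu$; by regularity, a small union of small sets is small. The case $\mu = \aleph_0$, in which `small' means `finite', suffices for Corollaries \ref{crly:independent} and \ref{crly:groups}.

\subsection{Interlacing}

We identify each $a \in [\theta]^n$ with its increasing enumeration $a_1 < \dots < a_n$. A pair $(a,b)$ of such tuples is \textbf{interlaced} if
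\[a_1 < b_1 < a_2 < b_2 < \dots < a_n < b_n.\]
The following is a standard argument, of the kind used by Erd\H{o}s and Rado \cite{ER} to produce graphs of large chromatic number.

\begin{lemma}
\label{lem:interlace}
For any colouring $\chi$ of $[\theta]^n$ with at most $\mu$ colours, there is an interlaced pair $(a,b)$ with $\chi(a) = \chi(b)$.
\end{lemma}
\begin{proof}
Extend $\chi$ to shorter increasing tuples by downward recursion on their length, letting $\chi(s)$ be a colour which equals $\chi(s^\frown \xi)$ for unboundedly many $\xi < \theta$. There is such a colour because $\theta$ is regular and exceeds $\mu$. Now choose $a_1,b_1,a_2,b_2,\dots$ in turn, each above all of the previous choices, maintaining the equations $\chi(a_1,\dots,a_k) = \chi(\emptyset) = \chi(b_1,\dots,b_k)$.
\end{proof}

\subsection{Coherent injections}

For functions $f,g$, write $f =^* g$ if they agree on all but a small subset of their common domain. The next lemma is also well known (see \cite[\S II.5]{Kunen} and \cite{Todorcevic}); we give a proof which covers all regular $\mu$ at once.

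\begin{lemma}
\label{lem:coherent}
There are injections $e_\alpha: \alpha \to \mu$, for $\alpha < \theta$, such that $e_\alpha =^* e_\beta$ for all $\alpha < \beta < \theta$.
\end{lemma}
\begin{proof}
We may replace the codomain by $\mu \times \mu$. Call a function into this set \textit{thin} if its range has small intersection with each column $\{\nu\} \times \mu$. We construct thin injections $e_\alpha$ by recursion, starting from the empty function. At a successor stage we extend the previous injection by any unused value.

Let $\delta$ be a limit ordinal, and let $(\delta_i)_{i < \cf \delta}$ be a continuous, strictly increasing sequence cofinal in $\delta$, with $\delta_0 = 0$. Note that $\cf \delta \leq \mu$. We build an increasing chain of injections $g_i : \delta_i \to \mu \times \mu$ with $g_i =^* e_{\delta_i}$; each $g_i$ is therefore thin. At a limit index we take the union, which has the required property because a small union of small sets is small.

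Given $g_i$, call $\xi \in [\delta_i,\delta_{i+1})$ \textit{bad} if $e_{\delta_{i+1}}(\xi)$ lies in $\ran g_i$ or in a column of index less than $i$. The first alternative holds for a small set of $\xi$, since $e_{\delta_{i+1}}$ is injective and $g_i =^* e_{\delta_{i+1}}$. The second holds for a small set of $\xi$ by thinness. Extend $g_i$ to $g_{i+1}$ by sending the bad points injectively to points of column $i$ outside $\ran g_i \cup \ran e_{\delta_{i+1}}$, and copying $e_{\delta_{i+1}}$ on the rest of the interval.

The union $e_\delta := \bigcup_i g_i$ is injective, and $e_\delta =^* e_\alpha$ for all $\alpha < \delta$. Its values in column $\nu$ all occur in the ranges of those $g_{i+1}$ with $i \leq \nu$, so it is thin.
\end{proof}

\subsection{The spaces $X_c$}

Fix a sequence $(e_\alpha)_{\alpha<\theta}$ as in Lemma \ref{lem:coherent}. For $n \geq 2$ and $a \in [\theta]^n$, the \textbf{staircase} of $a$ is the function on $\theta$ given by $h_a(\xi) := |\{i \mid \xi < a_i\}|$.

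\begin{dfn}
\label{dfn:Xc}
Let $c : \theta \times \mu \to \{-1,1\}$. The \textbf{signed staircase} $x_a \in \ell_\infty(\theta)$ is defined by
\[x_a(\xi) := \begin{cases}
c(\xi,e_{a_n}(\xi))\, h_a(\xi) & \text{if } \xi < a_n,\\
0 & \text{otherwise.}
\end{cases}\]
We write $X_c$ for the closed linear span of the $x_a$, over all $n \geq 2$ and $a \in [\theta]^n$.
\end{dfn}

Clearly $\|x_a\| \leq n$. There are $\theta$ tuples, and the vectors attached to tuples with different last entries are at distance at least $1$, so $X_c$ has density $\theta$. The distance between the vectors of an interlaced pair is controlled by a small part of $c$.

\begin{lemma}
\label{lem:distance}
Let $(a,b)$ be an interlaced pair in $[\theta]^n$, where $n \geq 2$, and consider the small set
\[\Delta(a,b) := \{\xi < a_n \mid e_{a_n}(\xi) \neq e_{b_n}(\xi)\}.\]
\begin{enumerate}
\item If $c(\xi,e_{a_n}(\xi)) = c(\xi,e_{b_n}(\xi))$ for every $\xi \in \Delta(a,b)$, then $\|x_a - x_b\| \leq 1$.
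\item If $c(a_1,e_{a_n}(a_1)) \neq c(a_1,e_{b_n}(a_1))$, then $\|x_a - x_b\| \geq n$.
\item If $e_{a_n}(a_1) = e_{b_n}(b_1)$, then $a_1 \in \Delta(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference $h_b - h_a$ is the indicator function of the disjoint union of the intervals $[a_i,b_i)$. Under the first hypothesis, $x_a$ and $x_b$ have the same sign wherever $x_a$ is non-zero, so $|x_a - x_b| = h_b - h_a \leq 1$. Under the second, they have opposite signs at $a_1$, where $h_a = n-1$ and $h_b = n$, so their distance is at least $2n-1$. For the third statement, injectivity of $e_{b_n}$ gives $e_{b_n}(a_1) \neq e_{b_n}(b_1) = e_{a_n}(a_1)$.
\end{proof}

\section{Generic signs}
\label{sec:generic}

We keep the notation of Section \ref{sec:stairs}, and now assume that $\mu^{<\mu} = \mu$ in the ground model $V$. This implies that $\mu$ is regular, and it holds automatically for $\mu = \aleph_0$. The cardinal $\theta$ and the sequence $(e_\alpha)$ are always those of $V$.

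\subsection{Linked partial orders}

A partial order is \textbf{$\mu$-linked} if it can be coloured with at most $\mu$ colours so that any two conditions of the same colour are compatible. We call such a colouring a \textbf{linking}. As usual, $\Fn(S,T,\mu)$ denotes the set of partial functions from $S$ to $T$ with small domain, ordered by reverse inclusion. We need a weak form of a theorem of Engelking and Kar\l{}owicz \cite{EK}.

\begin{lemma}
\label{lem:linked}
If $|S| \leq 2^\mu$ and $|T| \leq \mu$, then $\Fn(S,T,\mu)$ is $\mu$-linked.
\end{lemma}
\begin{proof}
Regard $S$ as a set of subsets of $\mu$. Given $p$, choose a small $A \subseteq \mu$ such that $s \mapsto s \cap A$ is injective on $\dom p$. Colour $p$ by $A$ together with the set $\{(s \cap A, p(s)) \mid s \in \dom p\}$. There are at most $\mu^{<\mu} = \mu$ colours. If $p$ and $p'$ have the same colour and $s$ lies in both domains, then $(s \cap A,p(s)) = (s' \cap A, p'(s'))$ for some $s' \in \dom p'$. Injectivity forces $s' = s$, so $p(s) = p'(s)$.
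\end{proof}

\subsection{One generic function}

Let $\Pbb := \Fn(\theta \times \mu, \{-1,1\},\mu)$. We identify a generic filter on $\Pbb$ with its union $c : \theta \times \mu \to \{-1,1\}$. The auxiliary partial order $\Qbb$ below is only needed in Section \ref{ssec:Easton}, and may be taken to be trivial on a first reading.

\begin{prop}
\label{prop:key}
Let $\Qbb$ be $\mu$-linked in $V$, let $(c,K)$ be generic for $\Pbb \times \Qbb$ over $V$, and let $\kappa$ be an ordinal. Then in $V[c,K]$, the space $X_c$ is not resolved by any relation $R \subseteq \kappa \times \kappa$ which belongs to $V[K]$.
\end{prop}
\begin{proof}
Suppose otherwise, and compose the function in Definition \ref{dfn:resolve} with $a \mapsto x_a$. We obtain an integer $n \geq 2$, a $\Qbb$-name $\dot{R}$, a $(\Pbb \times \Qbb)$-name $\dot{g}$ and a condition $(p_0,q_0)$ forcing that $\dot{g} : [\theta]^n \to \kappa$ and that for all $a,b \in [\theta]^n$,
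\begin{align}
\|\dot{x}_a - \dot{x}_b\| \leq 1 & \implies (\dot{g}(a),\dot{g}(b)) \in \dot{R}, \label{eq:near}\\
\|\dot{x}_a - \dot{x}_b\| \geq n & \implies (\dot{g}(a),\dot{g}(b)) \notin \dot{R}. \label{eq:far}
\end{align}
The rest of the argument takes place in $V$.

For each $a \in [\theta]^n$, choose $(p_a,q_a) \leq (p_0,q_0)$ and $\gamma_a < \kappa$ such that $(p_a,q_a)$ forces $\dot{g}(a) = \gamma_a$. By regularity, there is $\nu_a < \mu$ with $\dom p_a \subseteq \theta \times \nu_a$. Let $r_a$ be the restriction of $e_{a_n}$ to $\{\xi < a_n \mid e_{a_n}(\xi) < \nu_a\}$. Since $e_{a_n}$ is injective, we have $r_a \in \Fn(\theta,\mu,\mu)$.

Fix linkings of $\Pbb$, $\Fn(\theta,\mu,\mu)$ and $\Qbb$; the first two exist by Lemma \ref{lem:linked}. Colour $a$ by the ordinals $\nu_a$ and $e_{a_n}(a_1)$ together with the colours of $p_a$, $r_a$ and $q_a$. This uses at most $\mu$ colours, so Lemma \ref{lem:interlace} provides an interlaced pair $(a,b)$ for which all five data agree. Writing $\nu$ for $\nu_a = \nu_b$, we have that:
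\begin{itemize}
\item $p := p_a \cup p_b$ is a condition in $\Pbb$, with domain contained in $\theta \times \nu$;
\item $r_a$ and $r_b$ agree on their common domain;
\item $q_a$ and $q_b$ have a common extension $q$;
\item $a_1 \in \Delta(a,b)$, by Lemma \ref{lem:distance}.3.
\end{itemize}
Since $\dot{R}$ is a $\Qbb$-name, we may strengthen $q$ so that it decides whether $(\gamma_a,\gamma_b) \in \dot{R}$, leaving $p$ unchanged.

For $\xi \in \Delta(a,b)$, consider the two distinct points $(\xi,e_{a_n}(\xi))$ and $(\xi,e_{b_n}(\xi))$ of $\theta \times \mu$. Their second coordinates cannot both be less than $\nu$, for then $r_a$ and $r_b$ would disagree at $\xi$. Hence at least one of the two lies outside $\dom p$. The pairs of points belonging to different $\xi$ are disjoint, and $\Delta(a,b)$ is small. It follows that $p$ has an extension $p^+ \in \Pbb$ which assigns equal signs to the two points for every $\xi \in \Delta(a,b)$. It also has an extension $p^- \in \Pbb$ which assigns opposite signs to the two points for $\xi = a_1$.

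Both $(p^+,q)$ and $(p^-,q)$ force that $\dot{g}(a) = \gamma_a$ and $\dot{g}(b) = \gamma_b$. By Lemma \ref{lem:distance}.1 and \eqref{eq:near}, the former forces $(\gamma_a,\gamma_b) \in \dot{R}$. By Lemma \ref{lem:distance}.2 and \eqref{eq:far}, the latter forces $(\gamma_a,\gamma_b) \notin \dot{R}$. This is impossible, since $q$ already decides that statement.
\end{proof}

\begin{rmk}
Only the relation is required to be independent of $c$. The function $g$, and so the embedding from which it comes, is allowed to depend on $c$ in any way.
\end{rmk}

\subsection{Many generic functions}

Write $\Add(\mu,\lambda) := \Fn(\lambda \times \mu,2,\mu)$ for the partial order adding $\lambda$ Cohen subsets of $\mu$. It adds no sequences of length less than $\mu$ of elements of $V$, and since $\mu^{<\mu} = \mu$, it has the $\theta$-chain condition \cite[\S VII.6]{Kunen}. So does its product with a $\mu$-linked order, because among any $\theta$ conditions of the product there are $\theta$ whose second coordinates have the same colour. Such a product therefore preserves all cardinals from $\theta$ upwards.

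\begin{thm}
\label{thm:main}
Let $\mu < \kappa < \lambda$ be infinite cardinals with $\mu^{<\mu} = \mu$, let $\theta = \mu^+$, and let $\Qbb$ be $\mu$-linked. The following holds in every generic extension by $\Add(\mu,\lambda) \times \Qbb$.

For each $U \in \Unif(\kappa,\kappa)$, there is a Banach space $X$ of density $\theta$ whose unit ball does not embed uniformly in $U$. If $U$ is a metric space, then $X$ can be chosen so that in addition it does not embed coarsely in $U$.
\end{thm}
\begin{proof}
Since $\lambda > \theta$, we may present $\Add(\mu,\lambda)$ as $\Fn(\lambda \times \theta \times \mu,\{-1,1\},\mu)$. Let $G \times K$ be generic, and for $I \subseteq \lambda$ in $V$, let $G_I$ be the set of conditions in $G$ with domain contained in $I \times \theta \times \mu$.

Given $U \in V[G,K]$, enumerate the relations of Lemma \ref{lem:relations} as the sections of a single set $A \subseteq \kappa \times \kappa \times \kappa$, and let $\dot{A}$ be a name for it. In $V$, choose for each triple $t$ a maximal antichain of conditions deciding whether $t \in \dot{A}$. Each antichain has at most $\mu$ elements, so the set $I$ of those $i < \lambda$ which are mentioned by any of these conditions has cardinality at most $\kappa$. The set $A$ can be computed from the antichains together with $G_I \times K$, so $A \in V[G_I,K]$.

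Pick $i \in \lambda \setminus I$ and let $V' := V[G_{\lambda \setminus \{i\}}]$. In $V'$ we still have $\mu^{<\mu} = \mu$ and $\theta = \mu^+$, the partial order $\Pbb$ is unchanged, and $\Qbb$ is still $\mu$-linked. Let $c$ be the function added at the coordinate $i$. By the product lemma, $(c,K)$ is generic for $\Pbb \times \Qbb$ over $V'$, and $V'[c,K] = V[G,K]$. Every section of $A$ lies in $V'[K]$, so by Proposition \ref{prop:key} applied over $V'$, none of them resolves $X_c$. By Lemma \ref{lem:relations}, the space $X := X_c$ is as required.
\end{proof}

The set $A$ can just as well enumerate the relations belonging to $\kappa$ spaces, which gives the following.

\begin{schl}
\label{schl:family}
In the extension of Theorem \ref{thm:main}, for any family of at most $\kappa$ members of $\Unif(\kappa,\kappa)$, there is a metric space of density $\theta$ which embeds uniformly in none of them.
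\end{schl}

\section{Independence}
\label{sec:independence}

\subsection{Corollaries for uniform spaces and groups}

We can now answer the question from which we began.

\begin{crly}
\label{crly:independent}
Let $\kappa$ be an uncountable cardinal, and let $\aleph_0 \leq \sigma \leq \kappa$. Under the generalized continuum hypothesis (GCH), the class $\Unif(\sigma,\kappa)$ has a universal member. After adding $\kappa^+$ Cohen reals to any model of ZFC, which preserves all cardinals, it has none.

In particular, the existence of a universal member of $\Unif(\aleph_0,\aleph_1)$ is independent of ZFC, as is the assertion that $\Unif(\aleph_0,\kappa)$ has one for every uncountable $\kappa$.
\end{crly}
\begin{proof}
GCH implies $2^{<\kappa} = \kappa$, so Proposition \ref{prop:exist} applies. For the second statement, apply Theorem \ref{thm:main} with $\mu = \aleph_0$, $\lambda = \kappa^+$ and $\Qbb$ trivial. Any candidate lies in $\Unif(\kappa,\kappa)$, while the unit ball which fails to embed in it lies in $\Unif(\aleph_0,\aleph_1) \subseteq \Unif(\sigma,\kappa)$.
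\end{proof}

\begin{xmpl}
Suppose that $\lambda^{\aleph_0} = \lambda > \aleph_1$, and add $\lambda$ Cohen reals, so that $\cfrak = \lambda$. By Theorem \ref{thm:main} and Scholium \ref{schl:upper}, the least density of a metric space containing uniform copies of all metric spaces of density $\aleph_1$ is then exactly $\cfrak$. Thus the restriction $\kappa < \lambda$ in Theorem \ref{thm:main} cannot be dropped.
\end{xmpl}

\begin{crly}
\label{crly:groups}
In the extension of Theorem \ref{thm:main}, no topological group of weight at most $\kappa$ contains a copy of the additive group of every Banach space of density $\theta$. Consequently, the existence of a universal metrizable abelian group of weight $\aleph_1$ is independent of ZFC.
\end{crly}
\begin{proof}
A group of weight at most $\kappa$, equipped with its right uniformity, belongs to $\Unif(\kappa,\kappa)$. An embedding of topological groups is a uniform embedding for the right uniformities, so the first statement follows from Theorem \ref{thm:main}. For the second, take $\mu = \aleph_0$, $\kappa = \aleph_1$, $\lambda = \aleph_2$ and $\Qbb$ trivial, and compare with Proposition \ref{prop:exist}.
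\end{proof}

\subsection{All cardinals at once}
\label{ssec:Easton}

Proposition \ref{prop:exist} applies to every uncountable strong limit cardinal, so there is no model in which universal spaces are absent at all uncountable densities. We can, however, arrange that there are none beyond those which it provides.

We use the following instance of Easton's theorem \cite{Easton}; see also \cite[\S VIII.4]{Kunen}. Suppose that $V$ satisfies GCH, and force with the Easton product of the orders $\Add(\mu,\mu^{++})$ over all infinite regular $\mu$. The extension is a model of ZFC with the same cardinals and cofinalities, in which $2^\mu = \mu^{++}$ for regular $\mu$ and $2^\nu = \nu^+$ for singular $\nu$. For each regular $\mu$, the product factors as
\begin{equation}
\label{eq:Easton}
\Pbb^{>\mu} \times \Add(\mu,\mu^{++}) \times \Pbb^{<\mu}.
\end{equation}
The first factor is again an Easton product, and adds no sequences of length $\mu$ of elements of $V$. The conditions in the last are two-valued partial functions of cardinality less than $\mu$, and two of them are compatible whenever they agree on their common domain.

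\begin{thm}
\label{thm:Easton}
In this extension, the following are equivalent for every uncountable cardinal $\kappa$:
\begin{enumerate}
\item $\kappa$ is not the successor of a regular cardinal;
\item $2^{<\kappa} = \kappa$;
\item $\Unif(\aleph_0,\kappa)$ has a universal member;
\item $\Unif(\kappa,\kappa)$ has a universal member;
\item the class of metrizable abelian groups of weight at most $\kappa$ has a universal member.
\end{enumerate}
\end{thm}
\begin{proof}
($1 \Rightarrow 2$) By the description of the continuum function, a limit cardinal is a strong limit, while if $\kappa = \nu^+$ with $\nu$ singular then $2^{<\kappa} = 2^\nu = \kappa$.

($2 \Rightarrow 3,4,5$) This is Proposition \ref{prop:exist}.

It remains to show that 3, 4 and 5 all fail when $\kappa = \mu^+$ with $\mu$ regular. In $V$ we have $\mu^{<\mu} = \mu$. The conditions of $\Pbb^{<\mu}$ are partial functions on a fixed set of cardinality at most $\mu^+$, since $\nu^{++} \leq \mu^+$ for all cardinals $\nu < \mu$. Hence $\Pbb^{<\mu}$ is $\mu$-linked, by Lemma \ref{lem:linked}. Let $V_1$ be the extension of $V$ by $\Pbb^{>\mu}$. Both of these facts persist in $V_1$, and $\Add(\mu,\mu^{++})$ is the same there as in $V$. By \eqref{eq:Easton}, the full extension is therefore an extension of $V_1$ of the form considered in Theorem \ref{thm:main}, with $\kappa = \theta = \mu^+$, $\lambda = \mu^{++}$ and $\Qbb = \Pbb^{<\mu}$. That theorem refutes 3 and 4, and Corollary \ref{crly:groups} refutes 5.
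\end{proof}

In this model $\cfrak = \aleph_2$. Applying Theorem \ref{thm:main} as in the proof above with $\mu = \aleph_1$, we obtain:

\begin{crly}
\label{crly:continuum}
It is consistent that for every metric space $U$ of density at most $\cfrak$, there is a Banach space of density $\cfrak$ which embeds in $U$ neither uniformly nor coarsely.
\end{crly}

Since a linear isomorphic embedding is both uniform and coarse, this contains the result of \cite{BK} that there is consistently no isomorphically universal Banach space of density $\cfrak$.

\section{Conclusion}
\label{sec:conclusion}

Having established that the existence of universal spaces depends on the ambient set theory, we may ask how it does so. We mention two questions which our arguments do not address.

\subsection{Universal spaces without the continuum hypothesis}

Theorem \ref{thm:Easton} makes the condition $2^{<\kappa} = \kappa$ necessary in one model, but does not show that ZFC proves it necessary. For graphs the corresponding implication is not provable: Shelah \cite{Shelah} showed that a universal graph of cardinality $\aleph_1$ can exist while the continuum hypothesis fails. We expect the same to be true here.

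\begin{conj}
It is consistent with $\cfrak > \aleph_1$ that $\Unif(\aleph_0,\aleph_1)$ has a universal member.
\end{conj}

\subsection{Club guessing}

Kojman and Shelah \cite{KS} proved in ZFC that there is no universal linear order of regular cardinality $\kappa$ when $\aleph_1 < \kappa < \cfrak$. Their invariants record how a single element relates to the members of an increasing chain of substructures. There is an obstacle to imitating this for uniform embeddings. If $z$ is a nearest point to $x$ in a subspace $Y$, then for all $y \in Y$,
\[d(x,y) \leq d(x,z) + d(z,y) \leq 3d(x,y).\]
Up to a factor of $3$, the position of $x$ over $Y$ is thus determined by one point and one number. It would be interesting to know whether cardinal arithmetic alone can ever rule out a universal member of $\Unif(\aleph_0,\kappa)$.

\begin{thebibliography}{99}

\bibitem{Aharoni} I. Aharoni. Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$. \textit{Israel J. Math.} 19, 1974.

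\bibitem{BK} C. Brech and P. Koszmider. On universal Banach spaces of density continuum. \textit{Israel J. Math.} 190, 2012.

\bibitem{CK} C. C. Chang and H. J. Keisler. \textit{Model Theory}. Third edition, North-Holland, 1990.

\bibitem{Dzamonja} M. D\v{z}amonja. Isomorphic universality and the number of pairwise nonisomorphic models in the class of Banach spaces. \textit{Abstr. Appl. Anal.}, 2014.

\bibitem{Easton} W. B. Easton. Powers of regular cardinals. \textit{Ann. Math. Logic} 1, 1970.

\bibitem{EK} R. Engelking and M. Kar\l{}owicz. Some theorems of set theory and their topological consequences. \textit{Fund. Math.} 57, 1965.

\bibitem{ER} P. Erd\H{o}s and R. Rado. A construction of graphs without triangles having pre-assigned order and chromatic number. \textit{J. London Math. Soc.} 35, 1960.

\bibitem{Kalton07} N. J. Kalton. Coarse and uniform embeddings into reflexive spaces. \textit{Q. J. Math.} 58, 2007.

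\bibitem{Kalton11} N. J. Kalton. Lipschitz and uniform embeddings into $\ell_\infty$. \textit{Fund. Math.} 212, 2011.

\bibitem{Katetov} M. Kat\v{e}tov. On universal metric spaces. In \textit{General Topology and its Relations to Modern Analysis and Algebra VI}, Heldermann, 1988.

\bibitem{KS} M. Kojman and S. Shelah. Nonexistence of universal orders in many cardinals. \textit{J. Symbolic Logic} 57, 1992.

\bibitem{Kunen} K. Kunen. \textit{Set Theory: An Introduction to Independence Proofs}. North-Holland, 1980.

\bibitem{Megrelishvili} M. Megrelishvili. \textit{Topological Group Actions and Banach Representations}. arXiv:2612.48855.

\bibitem{PHK} J. Pelant, P. Holick\'y and O. F. K. Kalenda. $C(K)$ spaces which cannot be uniformly embedded into $c_0(\Gamma)$. \textit{Fund. Math.} 192, 2006.

\bibitem{Shelah} S. Shelah. Universal graphs without instances of CH: revisited. \textit{Israel J. Math.} 70, 1990.

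\bibitem{SU} S. Shelah and A. Usvyatsov. Banach spaces and groups: order properties and universal models. \textit{Israel J. Math.} 152, 2006.

\bibitem{Shkarin} S. A. Shkarin. On universal abelian topological groups. \textit{Sb. Math.} 190, 1999.

\bibitem{Todorcevic} S. Todor\v{c}evi\'c. Partitioning pairs of countable ordinals. \textit{Acta Math.} 159, 1987.

\bibitem{Urysohn} P. Urysohn. Sur un espace m\'etrique universel. \textit{Bull. Sci. Math.} 51, 1927.

\end{thebibliography}

\end{document}
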